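\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\vars}{\operatorname{\mathsf{vars}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\prob}[1]{{\small\textsc{#1}}}
\newenvironment{alg}[2]
 {\par\medskip\noindent\begin{tabular}{|l|}\hline
  \begin{minipage}{0.96\textwidth}\smallskip
  \textbf{#1}\hfill\textsc{#2}
  \begin{enumerate}\setlength{\itemsep}{0pt}}
 {\end{enumerate}\smallskip\end{minipage}\\\hline\end{tabular}\par\medskip}

\begin{document}

\title{A Short Proof of the Greedy $\Delta$-Approximation Theorem\\
for Covering with Arbitrary Constraints and Submodular Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koufogiannakis and Young showed that a greedy algorithm has approximation
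ratio $\Delta$ for minimizing a continuous, non-decreasing, submodular cost $c$
under upward-closed constraints, each on at most $\Delta$ variables.
This paper gives a shorter proof of their theorem, in full generality.
The proof needs no case analysis and no residual problem.
One use of the intermediate value theorem per step shows that the algorithm's
solution $x$ satisfies $c(x)\le\Delta\,c(x\wedge y)$ for every feasible $y$
of finite cost. The same argument handles their randomized algorithm.
\end{abstract}

\section{Introduction and summary}

Many covering algorithms follow one rule: find an unmet constraint, and spend
equally on each variable that could help meet it. Why is this rule safe?
For \prob{Vertex Cover} the answer is brief: an optimal cover contains an
endpoint of every edge, so at least half of the spending goes toward that cover.
Is there an equally direct answer when the variables are real, the constraints
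are non-convex, and the cost is submodular?
We give one for the following problem of Koufogiannakis and Young \cite{KY13}.

\smallskip
Vectors lie in the compact space $[0,\infty]^n$ and are compared by coordinates.
We write $\wedge$ (meet) and $\vee$ (join) for the coordinate-wise minimum and maximum.

\begin{definition}[\bf Submodular-Cost Covering]
The input has three parts.
\begin{itemize}
\item A cost $c:[0,\infty]^n\to[0,\infty]$ that is continuous, non-decreasing,
and submodular, meaning that $c(a\vee b)+c(a\wedge b)\le c(a)+c(b)$ for all $a,b$.
\item A family $\calC$ of constraints. Each is a closed set
$S\subseteq[0,\infty]^n$ such that $a\in S$ and $b\ge a$ imply $b\in S$.
\item A closed domain $U_j\subseteq[0,\infty]$ for each variable $x_j$.
\end{itemize}
A vector is \emph{feasible} if it lies in $\prod_j U_j$ and in every $S\in\calC$.
The goal is a feasible vector of least cost.
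\end{definition}

Let $\vars(S)$ be the set of coordinates that determine membership in $S$,
and let $\Delta\ge1$ bound $|\vars(S)|$ for all $S\in\calC$.
Special cases include \prob{Set Cover}, \prob{Facility Location}, and covering
mixed integer programs with upper bounds on the variables \cite{KY13}.

\paragraph{A short analysis of the greedy algorithm (Section~\ref{sec:greedy}).}
The main theorem of \cite{KY13} (Theorem~1 there) says that the greedy algorithm
returns a $\Delta$-approximate solution whenever it terminates, for any order
of constraints and any legal step sizes. We prove this theorem for the same
algorithm, under the same hypotheses. The idea is as follows.
\begin{quote}\em
A step of size $\beta$ dominates every way of spending $\beta$ on the variables
of the chosen constraint. One such way is to walk toward the optimal solution
until the money runs out. So the step pays at most $\Delta\beta$, and acquires
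at least $\beta$ worth of the optimal solution.
\end{quote}
Fig.~\ref{fig:compare} compares the resulting proof with the original.

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|l|l|}\hline
 & proof in \cite{KY13} & proof here\\ \hline
quantity tracked & residual cost $c(x\vee y)-c(x)$ & overlap $c(x\wedge y)$\\
progress in a step & two subcases when $y\ge x$, & one stopping point,\\
 & then a reduction for other $y$ & for every $y$\\
randomized step & two more subcases, and the reduction & the same stopping rule, in expectation\\
invariant & $c(x)/\Delta+c(x\vee y)-c(x)\le c(y)$ & $c(x)\le\Delta\,c(x\wedge y)$ (stronger)\\ \hline
\end{tabular}
\caption{The two analyses. Here $x$ is the algorithm's vector and $y$ is feasible.}
\label{fig:compare}
\end{figure}

\paragraph{Online and randomized covering (Section~\ref{sec:random}).}
The online guarantee of \cite{KY13} follows at once.
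The proof also carries over, nearly verbatim, to the most general randomized
algorithm of \cite{KY13}.

\paragraph{Related work: $\Delta$-approximation algorithms.}
For \prob{Set Cover}, ratio $\Delta$ goes back to Hochbaum \cite{Hochbaum82}
and to Bar-Yehuda and Even \cite{BE81}.
Koufogiannakis and Young introduced the general problem and the greedy algorithm
in \cite{KY09,KY13}, and gave distributed implementations in \cite{KY11}.
Independently, Iwata and Nagano \cite{IN09} obtained ratio $\Delta$ for
\prob{Set Cover} with a submodular set function as the cost.

\paragraph{Related work: earlier analyses (Section~\ref{sec:relation}).}
The simplest earlier proof of the full theorem that we know of is the one in
\cite{KY13}. The local-ratio proof in that paper reuses its per-step bounds,
and the primal-dual proof there is for linear costs.

We take from \cite{KY13} the algorithms, the reduction to canonical form, the
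plan of comparing cost with progress in each step, and the easy bound
$\Delta\beta$ on the cost of a step.
Measuring progress by overlap with an optimal solution is also an old idea.
It is the usual way to analyze Pitt's \prob{Vertex Cover} algorithm
\cite{Pitt85} (see also \cite{BarYehuda00}), and it underlies the informal
charging argument for linear costs in \cite{KY13}.
Our contribution is the stopping argument that bounds the progress of a step.
Together with the use of overlap for submodular costs, it replaces
the main body of the original proof.

\paragraph{Organization.}
Section~\ref{sec:greedy} states the algorithm and proves the theorem.
Section~\ref{sec:random} treats the online and randomized versions.
Section~\ref{sec:relation} compares the two analyses.
No proof here relies on a result from the papers above.

\section{Greedy Algorithm for Submodular-Cost Covering (Alg.~1)}
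\label{sec:greedy}

As in \cite{KY13}, the algorithm is stated for instances without domain restrictions.

\begin{definition}[\bf canonical form]
An instance is \emph{canonical} if $U_j=[0,\infty]$ for all $j$.
\end{definition}

\begin{observation}[\cite{KY13}]\label{obs:canonical}
Every instance reduces to a canonical one, with no increase in $\Delta$
and no loss in approximation ratio.
\end{observation}

The Appendix repeats this routine reduction for completeness.
From now on the instance is canonical. We also assume that some feasible vector
has finite cost, since otherwise any feasible output is optimal.

\begin{alg}{Greedy algorithm \cite{KY13}}{Alg.~1}
\item Start at $x=\mathbf 0$. While $x$ violates some constraint,
pick any violated $S$ and do Lines 2--4. Then output $x$.
\item Pick any \emph{step size} $\beta\ge0$ such that
$c(x)+\beta\le c(x\vee v)$ for all $v\in S$.
\item For $j\in\vars(S)$, let $x'_j\in[x_j,\infty]$ be the largest value to
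which $x_j$ alone can be raised while keeping the cost at most $c(x)+\beta$.
For all other $j$, let $x'_j=x_j$.
\item Replace $x$ by $x'$.
\end{alg}

The largest value in Line~3 exists because $c$ is continuous.
Line~2 is the step-size rule of \cite{KY13}: $\beta$ may be anything up to the
least additional cost of bringing $x$ into $S$.

\begin{observation}[\bf a step dominates whatever it can afford]\label{obs:dominate}
If $u$ is zero outside $\vars(S)$ and $c(x\vee u)\le c(x)+\beta$, then $u\le x'$.
\end{observation}
\begin{proof}
For $j\in\vars(S)$, raising $x_j$ alone to $\max(x_j,u_j)$ gives a vector below
$x\vee u$, hence of cost at most $c(x)+\beta$. So $u_j\le x'_j$ by Line~3.
\end{proof}

For example, take $c(x)=x_1+x_2$ and the constraint $x_1+x_2\ge2$.
From $x=\mathbf 0$, a step of size $2$ reaches $x'=(2,2)$.
A walk toward $y=(0,5)$ uses up the budget at $u=(0,2)$, and a walk toward
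$y=(3/2,3/2)$ uses it up at $u=(1,1)$. Each time, $u$ lies below both $x'$ and $y$.

\begin{theorem}[\bf correctness of Alg.~1]\label{thm:main}
For every feasible $y$ of finite cost, Alg.~1 maintains the invariant
$c(x)\le\Delta\,c(x\wedge y)$.
Hence, if it terminates, its output is feasible and costs at most $\Delta$
times the optimum.
\end{theorem}
\begin{proof}
The invariant holds at $x=\mathbf 0$. Suppose it holds before a step from $x$ to $x'$.
Then $c(x)$ is finite, and so is $\beta$, because
$c(x)+\beta\le c(x\vee y)\le c(x)+c(y)$.
It suffices to show that the step increases $c(x)$ by at most $\Delta\beta$
and $c(x\wedge y)$ by at least $\beta$.

\smallskip\noindent\emph{Cost.}
For $a,b\ge x$, submodularity and $c(a\wedge b)\ge c(x)$ give
\begin{equation}\label{eqn:cost}
c(a\vee b)-c(x)~\le~[c(a)-c(x)]+[c(b)-c(x)].
\end{equation}
Since $x'$ is the join of at most $\Delta$ single-variable raises of $x$,
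each adding at most $\beta$ to the cost, we get $c(x')-c(x)\le\Delta\beta$.

\smallskip\noindent\emph{Progress.}
Let $u_j=\min(\tau,y_j)$ for $j\in\vars(S)$ and $u_j=0$ otherwise, and let
$\tau$ run from $0$ to $\infty$.
At the start, $c(x\vee u)=c(x)$. At the end, $u$ agrees with $y$ on $\vars(S)$,
so $u\in S$ and $c(x\vee u)\ge c(x)+\beta$.
By continuity we can stop where $c(x\vee u)=c(x)+\beta$.
Then $u\le x'\wedge y$ by Observation~\ref{obs:dominate}, and so
\begin{equation}\label{eqn:progress}
c(x'\wedge y)-c(x\wedge y)
~\ge~c\big(x\vee(x'\wedge y)\big)-c(x)
~\ge~c(x\vee u)-c(x)~=~\beta.
\end{equation}
The first inequality is submodularity for the pair $x$ and $x'\wedge y$,
whose meet is $x\wedge y$. The second is monotonicity.

\smallskip
Thus the invariant always holds, and $c(x)\le\Delta\,c(x\wedge y)\le\Delta\,c(y)$.
The algorithm stops only when $x$ is feasible.
\end{proof}

\paragraph{Choosing the step size.}
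Termination is easy to arrange: a step of the largest legal size satisfies $S$.
Indeed, $S$ is compact, so for this $\beta$ some $v\in S$ has
$c(x\vee v)=c(x)+\beta$. Zeroing $v$ outside $\vars(S)$ gives a vector $u\in S$
with $c(x\vee u)\le c(x)+\beta$.
By Observation~\ref{obs:dominate}, $u\le x'$, so $x'\in S$.
This $\beta$ can be hard to compute; see \cite{KY13} for efficient choices in
special cases.

\section{Online Covering and Randomized Generalization of Alg.~1}
\label{sec:random}

In the online problem the constraints arrive one by one, and each must be met on
arrival without lowering any variable. Alg.~1 never lowers a variable, and a step
for $S$ looks at no other constraint. So Theorem~\ref{thm:main} gives the following.

\begin{corollary}[\cite{KY13}]
Alg.~1, with any legal steps that satisfy each constraint on arrival,
is $\Delta$-competitive.
\end{corollary}

The randomized algorithm of \cite{KY13} raises only a random subset of the
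variables in each step. For a set $J$ of indices, let $v_J$ be $v$ with its
coordinates outside $J$ set to zero.

\begin{alg}{Randomized step \cite{KY13}, replacing Lines 2--4 of Alg.~1}{Alg.~2}
\item Pick any distribution on subsets $J\subseteq\vars(S)$, and let $p_j=\Pr[j\in J]$.
\item Pick any $\beta\ge0$ such that $c(x)+\beta\le E_J[c(x\vee v_J)]$ for all $v\in S$.
\item For $j$ with $p_j>0$, let $\hat x_j\in[x_j,\infty]$ be the largest value to
which $x_j$ alone can be raised while keeping the cost at most $c(x)+\beta/p_j$.
\item Draw $J$, and raise $x_j$ to $\hat x_j$ for each $j\in J$.
\end{alg}

The next theorem is Theorem~4 of \cite{KY13}, except that the latter assumes a
finite expected number of steps.

\begin{theorem}[\bf correctness of Alg.~2]\label{thm:random}
If the randomized algorithm terminates with probability~1, then its output $x$
is feasible and satisfies $E[c(x)]\le\Delta\,E[c(x\wedge y)]\le\Delta\,c(y)$
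for every feasible $y$ of finite cost.
\end{theorem}
\begin{proof}
Condition on the history before a step from $x$ to $x'$, with $c(x)$ finite.
Line~2 with $v=y$ gives $\beta\le c(y)$.

\smallskip\noindent\emph{Cost.}
By (\ref{eqn:cost}), $c(x')-c(x)\le\sum_{j\in J}\beta/p_j$.
This is finite, and its expectation is at most $\Delta\beta$.

\smallskip\noindent\emph{Progress.}
Move $u$ as in the proof of Theorem~\ref{thm:main}.
The quantity $E_J[c(x\vee u_J)]$ is a finite weighted sum of continuous functions.
It starts at $c(x)$ and, by Line~2, ends at $c(x)+\beta$ or more.
Stop where it equals $c(x)+\beta$. For each $j$ with $p_j>0$, monotonicity gives
\[
p_j\,\big[c(x\vee u_{\{j\}})-c(x)\big]~\le~E_J[c(x\vee u_J)-c(x)]~=~\beta,
\]
so $u_j\le\hat x_j$. Hence $u_J\le x'\wedge y$ for every possible $J$.
The two inequalities in (\ref{eqn:progress}) therefore hold with $u_J$ in place
of $u$, and $c(x\wedge y)$ increases by at least $\beta$ in expectation.

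\smallskip
Let $x^t$ be the vector after $t$ steps, or the output if the algorithm stops
earlier. By induction, $E[c(x^t)]\le\Delta\,E[c(x^t\wedge y)]\le\Delta\,c(y)$ for
all $t$. The vectors $x^t$ are non-decreasing in $t$, so monotone convergence
gives the same bounds for the output.
\end{proof}

\section{Relation to residual-cost analysis}
\label{sec:relation}

The proof in \cite{KY13} tracks the residual cost $r(x)=c(x\vee y)-c(x)$,
with the invariant $c(x)/\Delta+r(x)\le c(y)$.
Submodularity says exactly that $c(x\wedge y)+r(x)\le c(y)$, so the invariant of
Theorem~\ref{thm:main} implies that one. For linear costs the two coincide.
In general the converse implication fails: with $c(x)=\max(x_1,x_2)$,
the pair $x=(1,0)$, $y=(0,1)$ satisfies only the residual-cost invariant.

\paragraph{Why the cases disappear.}
The original proof first assumes $y\ge x$, and then asks where the step ends
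relative to $y$. If $x'_k<y_k$ for some $k\in\vars(S)$, it argues that the raise
of $x_k$ costs exactly $\beta$. If not, it argues that $x'\wedge y$ lies in $S$,
and invokes the step-size rule. A separate calculation then removes the
assumption $y\ge x$.

The proof here fixes the amount spent, $\beta$, and lets continuity find a point
$u$ on the way to $y$ that costs this much. The step dominates $u$ wherever $u$
happens to be, so the two subcases never arise.
The assumption $y\ge x$ is not needed either, because the meet of $x$ and
$x'\wedge y$ is $x\wedge y$ for every $y$.

\section*{Appendix}

\paragraph{Proof of Observation~\ref{obs:canonical} (removing the domains).}
We may assume that $U=\prod_jU_j$ is non-empty. Let $\ell$ be its least element,
and let $\mu(x)$ be the greatest element of $U$ that is at most $x\vee\ell$.
Both exist because each $U_j$ is closed. The canonical instance has cost
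$c'(x)=c(x\vee\ell)$ and, for each $S\in\calC$, the constraint
$S'=\{x \mid \mu(x)\in S\}$.

The map $x\mapsto x\vee\ell$ is continuous and preserves meets and joins, so $c'$
is continuous, non-decreasing, and submodular.
The map $\mu$ is non-decreasing and acts on each coordinate separately, so $S'$
is closed upwards and $\vars(S')\subseteq\vars(S)$.
To see that $S'$ is closed, let $x^k\to x$ with each $x^k\in S'$.
A subsequence of $\mu(x^k)$ converges to some $w$ in the compact set $S\cap U$,
and $w\le x\vee\ell$. Thus $w\le\mu(x)$, which gives $x\in S'$.

If $y$ is feasible for the original instance, then $\mu(y)=y\ge\ell$, so $y$ is
feasible for the canonical instance at the same cost.
If $x$ is feasible for the canonical instance, then $\mu(x)$ is feasible for the
original, and $c(\mu(x))\le c'(x)$.
So $\mu$ carries $\Delta$-approximate solutions to $\Delta$-approximate solutions.
\hfill$\square$

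\end{document}
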